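\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\bs}{\mathbin{\natural}}

\title{A short construction of finite order Stein corks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Tange's theorem that for every $n>1$ there is a
family of order $n$ Stein corks, indexed by a positive integer $m$.
Our examples are boundary sums of $n$ Mazur manifolds. The only computation
in the proof is a count of the crossings of a four-sided Legendrian front,
which does not depend on $n$. We also show that different values of $m$
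give non-homeomorphic corks.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Corks and their orders.}
All manifolds are smooth and oriented. Akbulut \cite{A} found a compact
contractible 4-manifold with a boundary involution that does not extend to
a diffeomorphism of the manifold. By \cite{CFHS,Mat}, any two homeomorphic
simply-connected closed 4-manifolds are related by cutting out and regluing
a contractible piece. We use the following terminology from \cite{T1}.

\begin{defn}
Let $C$ be a compact contractible 4-manifold, $t$ a self-diffeomorphism of
$\partial C$, and $n>1$. The pair $(C,t)$ is an \emph{order $n$ cork} if
$t^n$ extends to a self-diffeomorphism of $C$ and none of
$t,t^2,\dots,t^{n-1}$ does. It is a \emph{Stein cork} if, in addition, $C$
admits the structure of a Stein domain.
\end{defn}

\subsection{Earlier constructions.}
Tange \cite{T1} proved that order $n$ Stein corks $C_{n,m}$ exist for all
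$n>1$ and $m>0$. He starts from an interlocked wheel of $2n$ circles, proves
that the handlebody is contractible, and isotopes the whole wheel into
Legendrian position through a sequence of pictures.

Independently, Auckly, Kim, Melvin and Ruberman \cite{AKMR} built order $n$
Stein corks from $n^2$ copies of Akbulut's cork. Their proof uses embeddings
of that cork in a blown-up $K3$ surface, fiber sums, and a count of
Seiberg--Witten basic classes. It gives more, namely $n$ distinct smooth
structures on a closed manifold. Melvin and Schwartz \cite{MS} realize any
finite list of homeomorphic simply-connected closed 4-manifolds by a single
cork, using the $h$-cobordism techniques of \cite{CFHS,Mat}. For infinite
order see \cite{G2,Te}.

\subsection{Results.}
We prove Tange's existence theorem in the following form.

\begin{thm}\label{main}
For all integers $n>1$ and $m>0$ there is an order $n$ Stein cork
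$(P_{n,m},\tau_{n,m})$. It has one $0$-handle, $n$ $1$-handles and $n$
$2$-handles. The map $\tau_{n,m}$ is induced by the $2\pi/n$ rotation of the
underlying link, and $\tau_{n,m}^{\,n}=\mathrm{id}$.
\end{thm}

The next statement shows that the family is infinite for each $n$. It is
not needed for Theorem~\ref{main}.

\begin{prop}\label{distinct}
The Casson invariant of $\partial P_{n,m}$ has absolute value
$nm(m+1)(m+2)/3$. Hence, for fixed $n$, the manifolds $P_{n,m}$ are pairwise
non-homeomorphic.
\end{prop}

The examples are not those drawn in \cite{T1}. Ours are boundary sums,
whereas the $C_{n,m}$ were later shown to be boundary-sum irreducible
\cite{T2}. We prove the existence theorem for the whole range of $n$ and
$m$, but we do not reprove that Tange's particular diagram is Stein.

\subsection{The method and its sources.}
The non-extension argument of \cite{T1} makes no use of the linking between
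different spokes of the wheel, so we take the spokes to be split from one
another. Contractibility and the Stein condition then have to be checked for
a single two-component link. We give this link by a formula, from which its
Thurston--Bennequin number and its symmetry can both be read off. No handle
slides, isotopies of the wheel or embeddings in closed manifolds occur. We
rely on the same two theorems about Stein manifolds as \cite{T1}, and we do
not assume that any cork exists.

The ingredients are known, and our contribution is the short route through
them. Rotating a boundary sum goes back to Matveyev \cite{Mat} for $n=2$ and
to \cite{AKMR} in general; $P_{n,m}$ is a \emph{pinwheel} in the sense of
\cite{MS}. Detecting a cork by a meridian and the adjunction inequality is
due to Akbulut and Matveyev \cite{AM}, and we use the version with a
$(-1)$-sphere from \cite{T1}. Our front for $m=1$ is the familiar Legendrian
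Mazur curve, and we claim no novelty for the summands; compare \cite{AY}.
For generalized Mazur patterns as two-bridge links see \cite{PX}.

\section{A 4-manifold $P_{n,m}$ from a split link}

\subsection{Two theorems on Stein manifolds.}
We use Gompf's standard form for Legendrian links in $\#k\,S^1\times S^2$
\cite[Section~2]{G}. Framings are the integers read in dotted circle
notation. The Thurston--Bennequin number $tb$ of a component is the writhe
of its front minus the number of left cusps. Adding a zigzag lowers $tb$ by
one and does not change the smooth link.

\begin{thm}[Eliashberg \cite{E}, Gompf {\cite[Theorem~1.3, Section~2]{G}}]
\label{stein}
Attach $2$-handles to $\natural k\,S^1\times B^3$ along a Legendrian link in
standard form, each with framing $tb-1$. The result is a Stein domain.
\end{thm}

Stacking the diagrams shows that a boundary sum of such handlebodies is
again Stein.

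\begin{thm}[Lisca--Mati\'c \cite{LM}; see {\cite[Theorem~11.4.7]{GS}}]
\label{sphere}
A $4$-dimensional Stein domain contains no smoothly embedded sphere of
self-intersection $-1$.
\end{thm}

\subsection{A front.}\label{front}
Fix $m>0$. Let $f\colon[0,2]\to\R$ be linear on $[0,1]$ and on $[1,2]$, with
\[
f(0)=0,\qquad f(1)=2m+3,\qquad f(2)=2 .
\]
On the cylinder $(\R/4\Z)\times\R$ with coordinates $(x,z)$, let $\beta$ be
the closed curve that goes up along $x=f(z)$ and comes back down along
$x=-f(z)$. Its total horizontal displacement is $2f(2)=4$, so it winds once
around the cylinder.

Both branches travel to the right when $z<1$ and to the left when $z>1$.
Round the corners at $z=0$ and $z=2$, and make the two corners at $z=1$ into
cusps, one left and one right. Then $\beta$ is a front. Let $\gamma$ be the
horizontal front $z=3$. Cutting the cylinder along a generic vertical line
presents $\beta\cup\gamma$ as a Legendrian link in standard form with one
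1-handle ({\sc Figure}~\ref{fig}).

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[xscale=1.7,yscale=1.25]
\begin{scope}
\clip (-1.5,-.2) rectangle (2.5,3.2);
\foreach \s in {-4,0,4}
  {\draw[thick] (\s-2,2)--(\s-5,1)--(\s,0)--(\s+5,1)--(\s+2,2);}
\draw[thick] (-1.5,3)--(2.5,3);
\end{scope}
\draw[dashed] (-1.5,-.2)--(-1.5,3.2);
\draw[dashed] (2.5,-.2)--(2.5,3.2);
\node at (1.2,2.0) {$\beta$};
\node at (1.2,2.8) {$\gamma$};
\foreach \h in {0,1,2,3} {\node[left] at (-1.55,\h) {\small $z=\h$};}
\end{tikzpicture}
\caption{The fronts for $m=1$, before the corners are modified. The dashed
lines are identified. At a crossing the strand of smaller slope is in
front.}
\label{fig}
\end{figure}

The branches of $\beta$ cross exactly when $0<z<2$ and $f(z)$ is an even
integer. This happens at $f=2,4,\dots,2m+2$ below the cusps and at
$f=2m+2,\dots,4$ above them. All $2m+1$ crossings are positive, because the
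two strands have the same horizontal direction. Therefore
\begin{equation}\label{tb}
tb(\beta)=(2m+1)-1=2m,\qquad tb(\gamma)=0 .
\end{equation}

\subsection{A link $L_m$.}
We pass to dotted circle notation. Round the cusps, and draw the cylinder as
a punctured plane in $\R^3\subset S^3$, with $e^z$ as the distance $r$ from
the origin. Separate the strands at each crossing by moving them along the
spheres $r=\text{const}$. The circle $\alpha$ that represents the 1-handle
is the line through the origin perpendicular to the plane, together with
$\infty$. Put
\[
L_m=\alpha\cup\beta\subset S^3 .
\]
The curve $\gamma$ is the equator of the sphere $r=e^3$. It bounds a
hemisphere $D$, which meets $\alpha$ once and misses $\beta$.

\begin{lem}\label{swap}
The components of $L_m$ are unknotted, and an orientation-preserving
diffeomorphism of $S^3$ exchanges them.
\end{lem}

\begin{proof}
On $\beta$ the function $r=e^z$ has exactly one local minimum and one local
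maximum. The same holds on $\alpha$ after a small push off $0$ and $\infty$.
So both components are unknotted, and the sphere $S=\{r=e\}$, which
separates the minima from the maxima, cuts $L_m$ into two trivial two-string
tangles. Thus $L_m$ is a two-bridge link.

It is classical that the components of such a link can be exchanged (see
\cite[Chapter~12]{BZ} for two-bridge links); we recall the reason. Write
$S=T^2/\pm1$, with $S\cap L_m$ the image of the four 2-torsion points. These
points are joined in pairs by two segments of any given rational slope, and
every trivial tangle is obtained by pushing such a pair of segments into the
ball. Translation by a 2-torsion point induces a rotation of $S$ that
preserves this pair of segments for every slope. It therefore extends over
both balls, preserving both tangles. Choose the translation that takes a
point of $S\cap\alpha$ to a point of $S\cap\beta$.
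\end{proof}

Define three handlebodies as follows.
\begin{itemize}
\item $M$ has a dot on $\alpha$ and framing $0$ on $\beta$.
\item $M'$ has a dot on $\beta$ and framing $0$ on $\alpha$.
\item $M^+$ is $M$ with a $(-1)$-framed 2-handle attached along $\gamma$.
\end{itemize}

\begin{lem}\label{block}
$M$ and $M'$ are contractible. Each of $M$, $M'$, $M^+$ is a Stein
handlebody as in Theorem~\ref{stein}, up to orientation-preserving
diffeomorphism.
\end{lem}

\begin{proof}
Lemma~\ref{swap} gives $M'\cong M$. The 2-handle of $M$ is attached along a
generator of $\pi_1(S^1\times B^3)$, so $M$ is contractible. Add $2m-1$
zigzags to $\beta$. By \eqref{tb}, the framings $0$ on $\beta$ and $-1$ on
$\gamma$ are then both equal to $tb-1$.
\end{proof}

\subsection{Construction of $P_{n,m}$ and $\tau_{n,m}$.}\label{wheel}
Let $\rho$ be the rotation of $S^3$ by $2\pi/n$ about a great circle. Choose
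a 3-ball $B$ whose images $\rho^i(B)$, $0\le i<n$, are disjoint. Isotope
$L_m\cup D$ into $B$, and denote the images of $\alpha,\beta,\gamma,D$ under
$\rho^i$ by $\alpha_i,\beta_i,\gamma_i,D_i$.

\begin{defn}
$P_{n,m}$ is the handlebody with dots on
$\beta_0,\alpha_1,\dots,\alpha_{n-1}$ and with framing $0$ on
$\alpha_0,\beta_1,\dots,\beta_{n-1}$.
\end{defn}

The boundary of $P_{n,m}$ is the result of $0$-surgery on all $2n$ circles,
regardless of where the dots are. Since $\rho$ permutes the balls
$\rho^i(B)$ and their framed links cyclically, it induces an
orientation-preserving diffeomorphism $\tau_{n,m}$ of $\partial P_{n,m}$
with $\tau_{n,m}^{\,n}=\mathrm{id}$. Its $i$-th power takes $\gamma_0$ to
$\gamma_i$ and preserves the framing coefficient.

\section{Proofs of main results}

\subsection{The order of the cork.}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $P=P_{n,m}$ and $\tau=\tau_{n,m}$. The diagram is split, so
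\[
P=M'\bs M\bs\cdots\bs M
\]
with $n-1$ copies of $M$. By Lemma~\ref{block}, $P$ is contractible and
Stein. The map $\tau^n=\mathrm{id}$ extends over $P$.

For $0\le i<n$, let $Z_i$ be $P$ with a $(-1)$-framed 2-handle attached
along $\gamma_i$. If $i\neq0$, then $Z_i$ is the boundary sum of $M'$, $M^+$
and $n-2$ copies of $M$. Hence $Z_i$ is Stein, again by Lemma~\ref{block}.

On the other hand, $Z_0$ contains a sphere of self-intersection $-1$.
Indeed, the disk $D_0$ meets only the circle $\alpha_0$, which carries no
dot. So $D_0$ lies in the boundary of the union of the 0- and 1-handles.
Push its interior inside that union, and cap it off with the core of the
handle attached along $\gamma_0$.

If $\tau^i$ extended to a diffeomorphism of $P$ for some $0<i<n$, it would
extend further to an orientation-preserving diffeomorphism $Z_0\to Z_i$.
The Stein domain $Z_i$ would then contain a sphere of self-intersection
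$-1$, contrary to Theorem~\ref{sphere}.
\end{proof}

\begin{rmk}
The same proof works with $\langle\rho\rangle$ replaced by any nontrivial
finite subgroup $G$ of $SO(4)$: center $B$ at a point with trivial
stabilizer. It gives a Stein $G$-cork in the sense of \cite{AKMR} with
$|G|$ Mazur summands.
\end{rmk}

\subsection{Dependence on $m$.}
The Casson invariant $\lambda$ is additive under connected sum and changes
sign with the orientation. If $Y'$ is obtained from a homology sphere $Y$ by
$\epsilon$-surgery on a knot $c$, where $\epsilon=\pm1$, then
$\lambda(Y')-\lambda(Y)=\frac{\epsilon}{2}\Delta_c''(1)$; see \cite{AMc}.
If $c$ has a genus one Seifert surface with Seifert matrix $V$, then
$\frac12\Delta_c''(1)=\det V$. Computations like the following one, for
Mazur type corks, appear in \cite{H,KOU}.

\begin{proof}[Proof of Proposition~\ref{distinct}]
Let $Y_m$ be the $0$-surgery on both components of $L_m$, so that
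$\partial P_{n,m}=\#n\,Y_m$. The definition of $L_m$ also makes sense for
$m=0$. In that case the only crossing of $\beta$ is a kink, so $L_0$ is a
Hopf link and $Y_0=S^3$.

For $m>0$, the two crossings with $f=2m+2$ form a clasp, and changing one of
them turns $L_m$ into $L_{m-1}$. Let $c$ be a small circle around the two
strands at this crossing, with $\lk(c,\alpha)=\lk(c,\beta)=0$. Then
$Y_{m-1}$ is obtained by $\epsilon$-surgery on $c\subset Y_m$. The sign
$\epsilon$ is independent of $m$, since the crossing is always positive.

The crossing divides $\beta$ into two loops. The one through $z=0$ has
horizontal displacement $2(2m+2)$, so it winds $m+1$ times around $\alpha$.
Tubing the small disk bounded by $c$ along this loop gives a genus one
Seifert surface disjoint from $L_m$. Let $u$ be a meridian of the tube, and
let $v$ run once along the tube in the direction of $\beta$. Orient $\alpha$
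and $u$ so that $\lk(\alpha,\beta)=\lk(u,\beta)=1$. In $S^3$ we have
\[
\lk(u,\alpha)=\lk(u,u^+)=0,\quad \lk(v,\alpha)=m+1,\quad
\{\lk(u,v^+),\lk(v,u^+)\}=\{0,1\}.
\]
The linking matrix of the surgery is
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, so linking
numbers in $Y_m$ are given by
\[
\lk_{Y_m}(a,b)=\lk(a,b)-\lk(a,\alpha)\lk(b,\beta)-\lk(a,\beta)\lk(b,\alpha).
\]
Thus the Seifert matrix in $Y_m$ has $(u,u)$-entry $0$ and off-diagonal
entries $-m$ and $-m-1$. Its determinant is $-m(m+1)$. Summing over the
successive surgeries, we get
\[
|\lambda(\partial P_{n,m})|=n\sum_{j=1}^m j(j+1)=\frac{nm(m+1)(m+2)}3 .
\qedhere
\]
\end{proof}

\section{A problem}
Both $P_{n,m}$ and $C_{n,m}$ are presented with $n$ handles of index one and
$n$ of index two. We do not know whether this number has to grow with $n$.

\begin{prob}
Is there, for every $n>2$, an order $n$ Stein cork with only one 1-handle
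and one 2-handle?
\end{prob}

\end{document}
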